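\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{{\sc Definition}}
\numberwithin{equation}{section}

\newcommand\RRR{\mathbb{R}}
\newcommand\XX{\mathfrak{X}}
\newcommand\UU{\mathcal{U}}
\newcommand\RR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\Int{\operatorname{Int}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\tr{\operatorname{tr}}
\newcommand\con{\mathbf{m}}

\title[Continuous first integrals of generic flows]{Continuous first integrals of generic flows on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed connected three-manifold. We prove that every continuous function constant along the orbits of a $C^1$-generic vector field on $M$ is constant. This settles Thom's first integral conjecture for the $C^1$ topology in dimension three, with no regularity assumption on the integral. The proof rests on a connecting lemma for branched pseudo-orbits, which creates a whole chain of heteroclinic orbits by one small perturbation.
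\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed connected smooth manifold and $\XX$ the space of $C^1$ vector fields on $M$ with the $C^1$ topology. Denote by $X_t$ the flow of $X\in\XX$. By a \emph{first integral} of $X$ we mean a \emph{continuous} function $F:M\to\RRR$ such that $F\circ X_t=F$ for all $t$.

R.~Thom conjectured that for $1\leq r\leq\infty$ a $C^r$-generic vector field has only constant first integrals, see~\cite{CDS} for the formulation and history. For integrals of class $C^{\dim M}$ this was proved by Peixoto~\cite{Pe} when $r=1$, and by Bewley, Ma\~n\'e and Hurley for all $r$, see~\cite{Hu,CDS}. Cresson, Daniilidis and Shiota~\cite{CDS} treated, for $r=1$, Lipschitz integrals subject to a definability condition. All these proofs use a form of Sard's theorem. The conjecture also arises in the study of centralizers of flows \cite{LOS}, \cite[Conj.~1]{Ob}. Recently Shinohara~\cite[Th.~I]{Sh} announced that aperiodic compact invariant sets of generic surface \emph{diffeomorphisms} are totally disconnected. That statement would give the analogue of the conjecture for those maps. It is not used here.

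A continuous integral can behave like a Cantor function, whose level sets are separated by infinitely many alternately attracting and repelling regions. The connecting lemmas \cite{Ha,WX,BC} produce one orbit, and one orbit cannot cross such a configuration. One needs a chain of orbits in which neighbours have a common $\omega$- or $\alpha$-limit set, and this chain must survive perturbations.

We construct such chains when $\dim M=3$ (Theorem~\ref{th:chain}) and deduce the conjecture for $r=1$ in this dimension (Theorem~\ref{th:main}). The cases $r\geq2$ and $\dim M\geq4$ are not settled here.

\subsection{Structure of the paper.}
In \S\ref{s:hol} we collect some facts on holonomy maps, and in \S\ref{s:main} we state the results. In \S\ref{s:net} branched pseudo-orbits are introduced under the name of networks. The main step is \S\ref{s:real}, where a sufficiently sparse network is turned into a system of heteroclinic orbits. Sparse networks are produced in \S\ref{s:tow}. Two generic properties are established in \S\ref{s:gen}, and the proofs are completed in \S\ref{s:proof}.

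\subsection{Preliminaries.}
From now on $\dim M=3$. For an invertible matrix $A$ put $\con(A)=\|A^{-1}\|^{-1}$. A compact invariant set without singular points is \emph{dominated} if the linear Poincar\'e flow $\psi_t$ over it has a dominated splitting. This is equivalent to a uniform estimate $\|\psi_t\|/\con(\psi_t)\geq ce^{at}$, $t\geq0$, with $a,c>0$, \cite{BG}.

Hyperbolic sets are assumed to contain no singular points. \emph{Attractors} and \emph{repellers} are always hyperbolic and transitive. They include attracting and repelling closed orbits, called \emph{sinks} and \emph{sources}. By a \emph{basic set} we mean an attractor, a repeller, or a hyperbolic closed orbit. Besides the standard theory of hyperbolic sets we use the following results.

\begin{theorem}\label{th:dom}{\rm \cite[Th.~8.3]{CY}, based on \cite{PS,AR}.}
For generic $X\in\XX$ every dominated chain transitive set is hyperbolic.
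\end{theorem}

\begin{theorem}\label{th:WX}{\rm \cite{Ha,WX}.}
Let $y$ be neither singular nor periodic for $X$, and $\UU$ be a neighbourhood of $X$. There are $s,\lambda>1$ such that the following holds for all small $\delta>0$. If $p,q$ lie outside the tube $\bigcup_{t\in[0,s]}B(X_t(y),\delta)$, and the forward orbit of $p$ and the backward orbit of $q$ meet $B(y,\delta/\lambda)$, then $q$ is on the forward orbit of $p$ for some $Y\in\UU$ equal to $X$ outside the tube.
\end{theorem}

We also use that a countable union of compact sets of topological dimension $\leq1$ has dimension $\leq 1$ and does not separate a connected $3$-manifold, \cite[Ch.~III, IV]{HW}.

\section{Holonomy along orbits}\label{s:hol}
\begin{lemma}\label{lm:lift}
Let $\Sigma$ be a finite union of disjoint smooth closed disks transversal to $X$, and $\tau>0$ be small. For every diffeomorphism $h$ supported in $\Int\Sigma$ and $C^1$-close to the identity there is $X^h\in\XX$, equal to $X$ outside $X_{[0,\tau]}(\operatorname{supp}h)$, such that $X^h_\tau=X_\tau\circ h$ on $\Sigma$. Moreover, $X^h\to X$ as $h\to\mathrm{id}$.
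\end{lemma}
\begin{proof}
Take a chart containing the flow box $\Phi(x,t)=X_t(x)$, $t\in[0,\tau]$, of a disk. Let $\beta(t)$ be smooth, equal to $0$ near $0$ and to $1$ near $\tau$. Put $\Phi_h(x,t)=(1-\beta)\Phi(x,t)+\beta\,\Phi(h(x),t)$. Then $\Phi_h$ and $\partial_t\Phi_h$ are $C^1$ and tend to $\Phi$ and $\partial_t\Phi$ in $C^1$. So we can take $X^h=\partial_t\Phi_h\circ\Phi_h^{-1}$ in the box.
\end{proof}
Thus an orbit of $X^h$ crossing $\Sigma$ at $x$ continues as the $X$-orbit of $h(x)$.

Fix a compact invariant set $K$ without singular points and a small $\eps>0$. Choose finitely many disjoint transversal disks, each identified with the disk of radius $3$ in $\RRR^2$, and let $\Sigma_r$ be the union of the concentric closed disks of radius $r$. We choose them so that every orbit arc in $K$ of duration $1/2$ meets $\Int\Sigma_1$. Distances in $\Sigma_3$ are Euclidean within a disk and infinite between different disks.

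An \emph{itinerary} is a sequence $x_i=X_{t_i}(x)\in K\cap\Sigma_1$ with $0<t_{i+1}-t_i\leq1$. It is \emph{strict} if $x_i\in\Int\Sigma_1$ and $t_{i+1}-t_i<1$. Denote by $A_i$ the derivative of the holonomy map from $x_i$ to $x_{i+1}$. The matrices $A_i^{\pm1}$ are uniformly bounded, and the times $t_{i+1}-t_i$ are bounded away from zero. An itinerary $x_0,\dots,x_n$ is \emph{flexible} if for any lines $\ell,\ell'$ there are rotations $R_i$ through angles less than $\eps$ such that
$$R_nA_{n-1}R_{n-1}\cdots A_0R_0\,\ell=\ell'.$$
The next two lemmas are versions of arguments of Ma\~n\'e~\cite{Ma} and Pliss~\cite{Pl}. Both also hold with time reversed.

\begin{lemma}\label{lm:flex}
There is $T$ such that $\omega(x)$ is dominated whenever an infinite forward itinerary of $x$ has only finitely many flexible pieces of $2T$ steps.
\end{lemma}
\begin{proof}
Suppose $x_0,\dots,x_n$ is not flexible, with $\ell,\ell'$ as witnesses. Let $J_0\subset\RRR P^1$ be the open $\eps$-neighbourhood of $\ell$ and $J_{i+1}$ that of $A_iJ_i$. Since $\ell'\notin J_n$, for $i<n$ the lengths of $J_i$ and of its complement are bounded below. The maps $A_i:J_i\to J_{i+1}$, $i<n-1$, have images of bounded Hilbert diameter, so they uniformly contract Hilbert metrics. Hence a product $A$ of $k$ consecutive ones satisfies $\|A\|/\con(A)\geq c\lambda^k$, where $c>0$ and $\lambda>1$ do not depend on $n$.

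It follows that $\omega(x)\subset H_s$, where $s\to\infty$ as $T\to\infty$, and $H_s$ is the union of the orbits in $K$ along which $\|\psi_t\|/\con(\psi_t)\geq c'e^{at}$ for $0\leq t\leq s$, with fixed $a,c'>0$. The compact sets $H_s$ decrease to a dominated set. Domination extends to the maximal invariant set of a neighbourhood, so $H_s$ is dominated for large $s$.
\end{proof}

Fix $n_0$ with $(1-\eps)^{n_0}\leq\frac14\sin(\eps/2)$. Cut an itinerary into \emph{blocks} of $n_0$ steps and put $m_j=\con(A_{jn_0+n_0-1}\cdots A_{jn_0})$.

\begin{lemma}\label{lm:pliss}
There are $C_0\geq1$, finitely many sources in $K$, and a backward invariant open neighbourhood $V^-$ of them whose closure lies in their basins, such that $m_0\cdots m_{k-1}\leq C_02^k$ for all $k$ and all itineraries disjoint from $V^-$.
\end{lemma}
\begin{proof}
Bi-infinite itineraries form a compact space, on which we consider the shift by $n_0$ steps. Let $\mu$ be an ergodic measure with $\int\log m_0\,d\mu\geq\log2$. By the maximal ergodic theorem, a set of itineraries of positive measure satisfies $m_{-1}\cdots m_{-k}\geq(3/2)^k$ for all $k$. Along such an itinerary the backward holonomies exponentially contract a disk around $x_0$ whose radius does not depend on $\mu$. By recurrence this disk lies in the basin of a source, and $\mu$ is carried by the itineraries of that source. Basins are disjoint, so only finitely many sources arise. Choose $V^-$ for them.

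If $m_0\cdots m_{k-1}\geq2^k$ held for arbitrarily long itineraries outside $V^-$, then a limit of their empirical measures would have an ergodic component $\mu$ as above carried outside $V^-$. This is impossible.
\end{proof}
Denote by $V^+$ the corresponding neighbourhood of finitely many sinks.

\begin{lemma}\label{lm:align}
There is $T'>T$ with the following property. Let $x_{-T'},\dots,x_T$ be an itinerary whose part $x_{-T},\dots,x_T$ is flexible. Given four lines and a line $\ell$, there are matrices $E_i$ with $\|E_i-I\|\leq3\eps$ such that $E_TA_{T-1}E_{T-1}\cdots A_{-T'}E_{-T'}$ takes the four lines to within angle $\eps$ of $\ell$.
\end{lemma}
\begin{proof}
Make the first $n=T'-T$ matrices $A_i$ triangular in orthonormal frames. Multiply them all by $\operatorname{diag}(1+\eps,1)$, or all by its inverse. For one of these choices the moduli of the diagonal entries of the product $A$ differ by a factor at least $(1+\eps)^n$, whence $\|A\|/\con(A)\geq(1+\eps)^n$. An initial rotation through an angle at most $\eps$ puts the four lines at angles at least $\eps/5$ from the direction most contracted by $A$. For large $n$ their images are then as close to one line as we wish. By flexibility the remaining $2T$ steps can take that line to $\ell$.
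\end{proof}

A \emph{gate} is the middle point of a strict itinerary $x_{-T'},\dots,x_{T'}$ whose part $x_{-T},\dots,x_T$ is flexible. Gates form an open subset of $K\cap\Sigma_1$. We take $T'$ so that Lemma~\ref{lm:align} applies at a gate in both directions of time.

\section{Main result}\label{s:main}
First we describe the residual set. Fix a finite atlas of $M$. Below $B,B'$ run over the rational open balls in its charts, $U,U'$ over finite unions of their closures, $\Delta$ over the rational closed disks parallel to coordinate planes, and $p,n$ over positive integers. For $Y\in\XX$ put
$$A_Y=\{x: Y_t(x)\in U\ \ \forall t\geq p\},\qquad A'_Y=\{x: Y_t(x)\in U'\ \ \forall t\leq -p\}.$$
Consider the following subsets of $\XX$:
\begin{enumerate}
\item[(i)] the open sets $\mathcal S^s(B)$ and $\mathcal S^u(B)$ of fields having a hyperbolic closed orbit whose stable, respectively unstable, manifold meets $B$;
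\item[(ii)] the interior $\mathcal F(B,B')$ of the set of fields all of whose first integrals satisfy $F(B)\cap F(B')\neq\varnothing$;
\item[(iii)] the closed set of fields $Y$ for which $A_Y\cap A'_Y\cap\Delta$ contains a continuum of diameter at least $1/n$.
\end{enumerate}

\begin{definition}
A field $X$ belongs to the class $\RR$ if its singular points and closed orbits are hyperbolic, it satisfies the conclusion of Theorem~\ref{th:dom}, and it lies on the boundary of none of the sets {\rm(i)--(iii)}.
\end{definition}
These boundaries are nowhere dense and countable in number, so $\RR$ is residual by the Kupka--Smale theorem. A field in $\RR$ has finitely many singular points and at most countably many closed orbits.

\begin{theorem}\label{th:main}
Let $M$ be a closed connected $3$-manifold and $X\in\RR$. Then every continuous first integral of $X$ is constant.
\end{theorem}

Call a connected open invariant set $O$ \emph{admissible} if $\overline O$ has no singular points and $O$ contains the closure of each of its orbits. Theorem~\ref{th:main} will follow from the next statement.

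\begin{theorem}\label{th:chain}
Let $X\in\RR$, $O$ be admissible, and $P,P'\subset O$ be closed orbits which are not sources. Then every neighbourhood of $X$ contains a field $Y$, equal to $X$ near $P\cup P'$, which has basic sets $\Lambda_0\supset P,\Lambda_1,\dots,\Lambda_k\supset P'$ such that for each $i$ some orbit goes from $\Lambda_{i-1}$ to $\Lambda_i$ or from $\Lambda_i$ to $\Lambda_{i-1}$.
\end{theorem}

\subsection{Shifts along orbits.}
Here is an application to symmetries of flows.
\begin{corollary}
Let $X\in\RR$ and $a:M\to\RRR$ be continuous. If the map $x\mapsto X_{a(x)}(x)$ commutes with the flow, then $a$ is constant.
\end{corollary}
\begin{proof}
Commutation forces $a$ to be constant on each non-closed regular orbit. The union of these orbits is dense, so $a$ is a first integral.
\end{proof}

\section{Networks}\label{s:net}
We consider finite directed graphs with vertices of two kinds, \emph{terminals} and \emph{nodes}. Such a graph is \emph{full} if each node has an incoming and an outgoing edge.

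A node is a \emph{junction} if it has at least two incoming edges, and a \emph{fork} if it has at least two outgoing ones. A node is \emph{forward} if it can be reached from a junction by a directed path, possibly trivial, which avoids terminals. It is \emph{backward} if a fork can be reached from it in this way. Edges leaving forward nodes are called \emph{forward}, edges entering backward nodes are called \emph{backward}, and both kinds are called \emph{loaded}.

\begin{definition}
A connected full graph with at least one terminal is \emph{reduced} if
\begin{enumerate}
\item[\rm(R1)] each node has at most three incoming and three outgoing edges;
\item[\rm(R2)] no node is both forward and backward;
\item[\rm(R3)] each terminal is incident to at most one loaded edge.
\end{enumerate}
\end{definition}
Here connectedness ignores directions. By (R2) a forward node has exactly one outgoing edge, and a backward node has exactly one incoming edge.

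\begin{lemma}\label{lm:graph}
Any two distinct terminals of a connected full graph lie in a reduced subgraph.
\end{lemma}
\begin{proof}
Write $u\leq v$ if there is a directed path, possibly trivial, from $u$ to $v$. Join the two terminals by a shortest sequence $v_0,\dots,v_k$ in which neighbours are comparable. Then the inner vertices are alternately \emph{peaks} ($v_i\geq v_{i\pm1}$) and \emph{valleys} ($v_i\leq v_{i\pm1}$). Put $C_i=\{w: w\geq v_{i-1},\,w\geq v_{i+1}\}$ for a peak, reverse the inequalities for a valley, and put $C_0=\{v_0\}$, $C_k=\{v_k\}$. Let $\pi_i$ be a simple directed path between $v_{i-1}$ and $v_i$.

By minimality of $k$ the sets $C_i$ are disjoint, $\pi_i$ meets only $C_{i-1}$ and $C_i$ among them, and $\pi_i\cap\pi_j=\varnothing$ for $|i-j|\geq2$. Indeed, in each case a common vertex would shorten the sequence. Also $\pi_i\cap\pi_{i+1}\subset C_i$. Replace $\pi_i$ by its subpath which has only its ends in $C_{i-1}\cup C_i$. The new paths have disjoint interiors.

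Let $v_i$ be a peak and $p,q\in C_i$ be the ends of $\pi_i,\pi_{i+1}$. By fullness one can reach from $v_i$ a terminal or a simple directed cycle. Take it, add a simple directed path from $p$ up to its first meeting with it, and then add a simple directed path from $q$ up to its first meeting with this union. All this lies in $C_i$. Treat valleys symmetrically.

The resulting subgraph is connected and full. In a peak set $C_i$ all out-degrees are at most $1$, no edge leaves $C_i$, and the numbers $(\text{in-degree}-1)$ sum to at most $2$. The symmetric statement holds for valleys. This gives (R1) and (R2). Two forward edges entering one terminal would come from different junctions, and the above sum would be at least $3$. This gives (R3).
\end{proof}

We return to the setting of \S\ref{s:hol}.

\begin{definition}
A \emph{network} is a full graph realized as follows. Its terminals are disjoint compact invariant subsets of $K$. Its nodes are disjoint finite sets of gates. Its edges are orbit arcs in $K$, finite or infinite, which miss the terminals and whose interiors are embedded, mutually disjoint, and miss the nodes. A node consists of the corresponding end points of the edges incident to it. An end incident to a terminal is infinite, and its limit set lies in that terminal.

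Let $Z$ be the intersection of $\Sigma_3$ with the union of all edges and terminals. The network is \emph{$Q$-sparse} if every edge has duration at least $Q$, the nodes miss $V^+\cup V^-$, and every node $v$ satisfies
$$Q\diam v\ \leq\ d(v):=\min\{1/Q,\ \dist(v,Z\setminus v)\}.$$
\end{definition}
A full subgraph of a $Q$-sparse network is again a $Q$-sparse network.

\section{Realization of sparse networks}\label{s:real}
\begin{theorem}\label{th:real}
Let $\UU$ be a neighbourhood of $X$. If $\eps$ is small and then $Q$ is large, the following holds for every reduced $Q$-sparse network in which the terminals incident to loaded edges are hyperbolic. There is $Y\in\UU$, equal to $X$ near the terminals, such that:
\begin{enumerate}
\item[\rm(a)] the terminals and finitely many hyperbolic closed orbits of $Y$ are the vertices of a finite connected graph whose edges are orbits of $Y$ going from one of these sets to another;
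\item[\rm(b)] if no terminal has an incoming edge, then every point of an unloaded edge at time distance more than $T'+1$ from its ends lies in the stable manifold of a hyperbolic closed orbit of $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
We will construct $Y=X^h$ with $\|h-\mathrm{id}\|_{C^1}=O(\eps)$, where the implied constant is absolute. By Lemma~\ref{lm:lift} this determines the choice of $\eps$. The idea is to put all orbits arriving at a junction on one short segment, and then to contract this segment faster than the rest of the network can approach it.

The letters $c,C$ denote positive constants which may depend on the data of \S\ref{s:hol}, including $\eps$, but not on $Q$ or the network. We choose a large constant $L$ depending on them, and then $Q$ much larger than $L$.

{\bf Step 1. Isolation.}
For $x\in\Sigma_2$ interior to an edge put
$$d(x)=\min\{1/Q,\ \dist(x,Z\setminus\{x\})\}>0.$$
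Any point of $Z$ can be followed along the network in either direction of time, with a jump inside a node whenever an edge ends. In bounded time there is at most one jump. Suppose this path runs next to an edge which does not pass through that node at that moment. Then by sparseness the jump is at most $1/Q$ times the current distance to the edge. So, for large $Q$, the displacement from the edge evolves by the derivative of the holonomy, up to a small relative error.

This has two consequences. First, if $x,x'\in\Sigma_2$ are interior points of one edge at time distance at most $n_0+1$, and $A$ is the derivative of the holonomy from $x$ to $x'$, then
\begin{equation}\label{eq:iso}
d(x')\geq\min\{1/Q,\ \tfrac12\con(A)\,d(x)\}.
\end{equation}
Second, let $z$ belong to a node $v$ and $z'=X_t(z)\in\Sigma_2$ with $|t|\leq T'+1$. The edges entering $v$ (if $t\leq0$) or leaving $v$ (if $t\geq0$) pass within $Cd(v)/Q$ of $z'$ at the corresponding moment. Call these points of $Z$ the \emph{own points} of $z'$. Then
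\begin{equation}\label{eq:own}
c\,d(v)\leq\min\{1/Q,\ \dist(z',Z\setminus\{\text{own points}\})\}\leq C\,d(v).
\end{equation}

{\bf Step 2. Elementary perturbations.}
Let $x_i,x_{i+1}$ be consecutive points of an itinerary, $\rho\leq1/Q$, and $\|E-I\|\leq3\eps$. A cut-off gives a diffeomorphism, supported in $B(x_i,2\rho)$ and $O(\eps)$-close to the identity in $C^1$, after which the holonomy on $B(x_i,\rho)$ becomes
$$x_i+u\ \mapsto\ x_{i+1}+A_iEu.$$
We say that we \emph{insert $E$ at $x_i$ with radius $\rho$}.

Let $v$ be a forward node, $z_0$ the initial point of its outgoing edge, and $z_{-T'},\dots,z_{T'}$ the itinerary of the gate $z_0$. The own points of $z_{-T'}$ will be called the \emph{entry points} of $v$. Put $\rho_v=d(v)/L$. Let $I_v$ be a segment of half-length $\rho_v$ centred at $z_T$. Its direction is chosen in the next step.

{\bf Step 3. Forward edges.}
Suppose first that the edge leaving $v$ ends at a node. Take an itinerary $x_0=z_T,\dots,x_{n-1}$ along it, followed within time $1$ by its entry point $x_n$ at that node. Insert $(1-\eps)R_i$ at $x_i$ for $i<n$. Here $R_i$ is a rotation through an angle at most $\eps$ if $i$ is a positive multiple of $n_0$, and $R_i=I$ otherwise. The radius is the half-length of the current image of $I_v$.

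To choose the rotations, pull back the horizontal line from $x_n$. At the end of each block choose $R_i$ so that the pulled back line makes an angle at least $\eps/2$ with the image of the direction most expanded by that block. The line obtained at $x_0$ is the direction of $I_v$. Then the $j$-th block multiplies the length of the segment by at most $(1-\eps)^{n_0}m_j/\sin(\eps/2)\leq m_j/4$.

Let $\rho_j$ be the half-length at $x_{jn_0}$ and $d_j=d(x_{jn_0})$. The edge misses $V^-$, so Lemma~\ref{lm:pliss} applies. By induction using~\eqref{eq:iso},
$$\rho_j\leq4^{-j}m_0\cdots m_{j-1}\,\rho_v,\qquad d_j\geq C_0^{-1}2^{-j}m_0\cdots m_{j-1}\,d_0.$$
The bound $1/Q$ in~\eqref{eq:iso} does not interfere, since the last expression never exceeds $d_0$. Applying Lemma~\ref{lm:pliss} to $m_i\cdots m_{j-1}$, and using $d_0\geq c\,d(v)$, we get
\begin{equation}\label{eq:contr}
\rho_j\leq C\,2^{-j}d_i/L\qquad\text{for all } i\leq j.
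\end{equation}
Within a block both lengths and values of $d$ change by bounded factors. The edge has duration at least $Q$. Hence $I_v$ arrives at $x_n$ as a horizontal segment of length at most $\theta\,d(x_n)$, where $\theta\to0$ as $Q\to\infty$.

Suppose now that the edge tends to a hyperbolic terminal $\Lambda$. Take an infinite itinerary. For large $n$ the local stable manifold of the orbit contains a $C^1$ curve in $\Sigma_3$ through $x_n$, and these curves have uniform size and equicontinuous tangents. Repeat the construction up to a large $n$, with the tangent to this curve in place of the horizontal line. At $x_n$ bend the segment onto the curve, by a $C^1$-small perturbation at the scale of the segment. Its later images tend to $\Lambda$, and their lengths are at most a constant multiple of its length, the constant being independent of $n$. By~\eqref{eq:contr}, for large $n$ these lengths are less than $\frac12\min_{i\leq n}d(x_i)$. So the later images miss the supports at $x_0,\dots,x_n$. By (R3) they also miss all other supports, which stay at a distance from $\Lambda$ independent of $n$.

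{\bf Step 4. Forward nodes.}
At each of the at most three entry points of $v$ there arrives either a horizontal segment from Step~3 or, along an unloaded edge, just the point itself. By~\eqref{eq:own} the lengths of the segments are at most $C\theta\,d(v)$. They are also at most $\theta$ times the distance from their centres to the other entry points.

Apply Lemma~\ref{lm:align} to the horizontal line and the lines joining the entry points, with $\ell$ the direction of $I_v$. Insert the matrices $E_i$ at $z_i$, $-T'\leq i<T$, with radius $\rho_v$, and apply $E_T$, cut off in the same way, at $z_T$. For large $Q$ all images stay within $C(\theta+1/Q)d(v)\leq\eps\rho_v$ of the points $z_i$.

Take orthonormal coordinates $(s,u)$ at $z_T$ with $I_v\subset\{u=0\}$. The image segments, and the lines joining their centres, have slopes at most $2\eps$. Each segment is shorter than a tenth of the distance from its centre to the other centres. Hence all of them lie on the graph of a smooth function $g$ with $|g'|=O(\eps)$ and $|g|=O(\eps)\rho_v$. Apply the shear $(s,u)\mapsto(s,u-g(s))$, cut off at scale $\rho_v$, and only then the first perturbation of the outgoing edge. Thus every arriving segment or point is mapped affinely into the middle half of $I_v$.

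{\bf Step 5. The remaining nodes.}
Backward nodes and edges are treated as in Steps~3 and~4, with time reversed. Any other node $v$ has one incoming and one outgoing edge. We move the end of the first to the beginning of the second by a translation cut off at scale $d(v)/L$. Its length is at most $d(v)/Q$.

Each support is a ball of radius at most $Cd(x)/L$ around a point $x$ of a loaded edge, or of radius at most $Cd(v)/L$ around a point $z'$ as in~\eqref{eq:own}. Whenever the segments and points that we follow cross $\Sigma_2$ during the construction, they also lie in such a ball. For large $L$ each of these radii is less than a tenth of the distance from the centre to the points of $Z$ other than $x$, respectively other than the own points. So distinct balls are disjoint and miss the rest of $Z$. Hence the perturbations do not interfere, and they define the required $h$.

{\bf Step 6. Limit sets.}
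By (R2) and (R3), a connected component of the subgraph of forward edges leads either to one terminal or to one cycle. In the first case all its segments $I_v$ tend to that terminal. In the second case, for $v$ on the cycle, the return map sends $I_v$ affinely into its middle half. So all the segments tend to one closed orbit, whose multiplier along $I_v$ has modulus less than $1$. An arbitrarily small further perturbation, fixing $I_v$ pointwise, makes this orbit hyperbolic. The same holds for backward edges in negative time.

Unloaded edges, joined through the nodes which are neither forward nor backward, now lie on orbits of $Y$, apart from arcs of duration at most $T'+1$ at their ends. In positive time such an orbit tends to a terminal or enters a segment $I_v$, and similarly in negative time. This gives (b). Contracting each component of loaded edges in the connected network to a point gives (a).
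\end{proof}

\section{Towers}\label{s:tow}
The construction of this section follows the scheme of Pugh~\cite{Pu} and Bonatti--Crovisier~\cite{BC}: a jump is spread over many iterates, and then nearby jumps are grouped together. Here the small jumps are made only at gates.

\begin{definition}
A \emph{tower} of height $N$ consists of a bounded open \emph{base} $D\subset\RRR^2$ and maps $f_1,\dots,f_N$ from $\overline D$ to the set of gates such that:
\begin{enumerate}
\item[\rm(a)] $f_k(x)=X_{t_k(x)}(f_1(x))$ with continuous $t_k$ and $t_{k+1}>t_k+2Q$;
\item[\rm(b)] the orbit arcs from $X_{-Q}(f_1(x))$ to $X_Q(f_N(x))$, $x\in\overline D$, called \emph{fibres}, are embedded, disjoint, and miss $V^+\cup V^-$;
\item[\rm(c)] there are invertible matrices $L_k$ with
$$\tfrac12|L_k(x-y)|\leq|f_k(x)-f_k(y)|\leq2|L_k(x-y)|,\qquad x,y\in\overline D.$$
\end{enumerate}
The sets $f_k(D)$ are the \emph{floors}, and the union of the fibres is the \emph{body}.
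\end{definition}
An embedded orbit arc in $\Int K\setminus\overline{V^+\cup V^-}$ carrying $N$ gates spaced as in (a) and (b) is a fibre of arbitrarily thin towers. The next lemma is Forster's normalization~\cite{Fo} applied to matrices.

\begin{lemma}\label{lm:spread}
After a linear change of coordinates in the base, every vector $u$ is a sum $u_1+\dots+u_N$ with $|u_k|\leq\frac2N|u|$ and $|L_ku_k|\leq\frac2N\con(L_k)|u|$.
\end{lemma}
\begin{proof}
Put $G_k=(L_k^{\top}L_k)^{-1}$. The function $S\mapsto\prod_k\tr(SG_kS^{\top})$ is proper on $SL_2(\RRR)$. Change coordinates so that its minimum is at $S=I$. Vanishing of the derivative gives $\sum_kG_k/\tr G_k=\frac N2I$. Put $u_k=\frac2NG_ku/\tr G_k$. The estimates follow from $\|G_k\|=\con(L_k)^{-2}\leq\tr G_k$ and $\|L_kG_k\|=\con(L_k)^{-1}$.
\end{proof}

Consider finitely many towers of height $N$ with disjoint bodies, normalized in this way, and a small $\delta>0$. In each base put $\chi(x)=\delta\dist(x,\partial D)$, and choose a maximal set of points with $|a-b|\geq\frac12\min\{\chi(a),\chi(b)\}$ for $a\neq b$. The open balls $B(a,\chi(a))$ around these points cover $D$. We call them \emph{cells}.

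Suppose also given a family of disjoint compact invariant subsets of $K$ which miss the bodies. Define the \emph{coarse graph} as follows. Its terminals are these sets, and its nodes are the cells. An edge from $a$ to $b$ is an orbit arc, not contained in a terminal, whose interior meets no floor. It must start at $f_N(y)$ for some $y$ in the cell $a$, or come from the terminal $a$. It must end at $f_1(x)$ for some $x$ in the cell $b$, or tend to the terminal $b$. This graph is infinite, and one arc may represent several edges.

\begin{theorem}\label{th:sparse}
There is $N$, depending only on $Q$, such that the following holds for small $\delta$. Every finite connected full subgraph of the coarse graph satisfying {\rm(R1)} yields a connected $Q$-sparse network with the same terminals and the same infinite arcs.
\end{theorem}
\begin{proof}
Take a cell of the subgraph with centre $a$, an incoming edge ending at $f_1(x)$, and an outgoing edge starting at $f_N(y)$. Decompose $u=y-x$ by Lemma~\ref{lm:spread} and put $y_k=x+u_1+\dots+u_k$. Then $|y_k-a|\leq5\chi(a)$. Add the orbit arcs from $f_k(y_k)$ to $f_{k+1}(y_k)$, $1\leq k<N$. Call the pair $\{f_k(y_{k-1}),f_k(y_k)\}$ a \emph{jump} of \emph{scale} $\sigma=\con(L_k)\chi(a)$. Its diameter is at most $8\sigma/N$. Do this for all cells and all such pairs of edges, identifying arcs which coincide.

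By (c), a jump on the same floor within distance $\sigma$ of this one comes from a cell with centre within $20\chi(a)$ of $a$. Each cell gives at most nine jumps on a floor. So the number of such jumps is bounded by an absolute constant $\nu$. Take $N\geq8(Q+2)^{2\nu+1}$.

On each floor group the jumps into clusters, starting from single jumps. As long as two clusters satisfy $\dist(v,v')\leq Q\diam v$, unite them. We claim that a cluster of $n$ jumps with largest scale $\sigma$ has
$$n\leq\nu,\qquad \diam v\leq(Q+2)^n\,8\sigma/N.$$
Indeed, uniting multiplies the larger diameter by at most $Q+2$, which preserves the second estimate. The union has at most $2\nu$ jumps, so its diameter is at most $\sigma/Q$. Hence it has at most $\nu$ jumps.

Let the final clusters be the nodes. We obtain a connected network whose edges have duration at least $Q$. The points of $Z\setminus v$ on the floor of a node $v$ belong to other clusters, so they are farther than $Q\diam v$ from $v$. By (c), points outside that floor are at distance at least $\frac12(\delta^{-1}-5)\sigma-\sigma\geq\sigma\geq Q\diam v$. Finally, $\sigma\leq1/Q$ for small $\delta$.
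\end{proof}

\section{Two generic properties}\label{s:gen}
Let $X\in\RR$, $O$ be admissible, and $K=\overline O$. For diffeomorphisms far from tangencies an analogue of the first lemma is due to J.~Yang~\cite{Ya}.

\begin{lemma}\label{lm:dense}
The union of the stable manifolds of closed orbits is dense in $O$, and so is the union of their unstable manifolds.
\end{lemma}
\begin{proof}
Let $x\in B\subset O$. By the definition of $\RR$ it suffices to approximate $X$ by fields in $\mathcal S^s(B)$. We may assume that $x\notin\overline{W^s(P)}$ for every closed orbit $P$. Let $\Lambda$ be a minimal subset of $\omega(x)$.

Suppose that $\Lambda$ is hyperbolic. Then $\omega(x)$ contains a non-periodic point $y\in\overline{W^s(P)}$ for some closed orbit $P$. Indeed, if $\Lambda$ is a closed orbit, then $\omega(x)\neq\Lambda$, so $\omega(x)$ meets $W^s(\Lambda)\setminus\Lambda$. Otherwise $\Lambda$ lies in a homoclinic class. The point $y$ is not on the orbit of $x$. Apply Theorem~\ref{th:WX} at $y$, with $p=x$ and with $q$ in a local stable manifold of $P$ which misses the tube. We get $x\in W^s(P)$ for the perturbed field.

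Suppose that $\Lambda$ is not hyperbolic. Then it is neither dominated nor a closed orbit. Take $y\in\Lambda$ outside the orbit of $x$. If $y\in\alpha(x)$, then Theorem~\ref{th:WX} with $p=X_1(x)$ and $q=x$ creates a closed orbit through $x$, which can be made hyperbolic.

So let $y\notin\alpha(x)$. Given a neighbourhood of $X$, choose $\eps,Q,N$ by Theorems~\ref{th:real} and~\ref{th:sparse}. By Lemma~\ref{lm:flex} the orbit of $y$ carries infinitely many gates. Take a tower of height $N$ along it whose body misses the closure of the backward orbit of $x$, and let $\alpha(x)$ be the only terminal. The orbit of $x$ visits some cell infinitely often. Stopping at the first repeated cell, we obtain a subgraph to which Theorem~\ref{th:sparse} applies.

In the resulting network, follow edges from the terminal until a node is repeated. This gives a reduced network without forks. Its infinite edge is unloaded and contains $x$ at time distance at least $Q$ from its end. Theorem~\ref{th:real}(b) completes the proof. Unstable manifolds are treated symmetrically.
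\end{proof}

\begin{lemma}\label{lm:exc}
Let $E$ be the set of points $x$ such that $\omega(x)$ and $\alpha(x)$ are hyperbolic, $\omega(x)$ is not an attractor, and $\alpha(x)$ is not a repeller. Then $E$ lies in a countable union of compact sets of dimension $\leq1$.
\end{lemma}
\begin{proof}
For $x\in E$ both limit sets are of saddle type. If $U$ is a small neighbourhood of $\omega(x)$, then its maximal invariant set $\Lambda_U$ is hyperbolic and contains no arc of a strong unstable manifold. For otherwise, by iterating and passing to the limit, $\omega(x)$ would contain an entire unstable manifold. The closure of the latter would be an attracting set, so it would equal $\omega(x)$, and $\omega(x)$ would be an attractor. Choose $U'$ for $\alpha(x)$ in the same way.

Every orbit in $E$ meets a set $A_X\cap A'_X\cap\Int\Delta$, with $U,U'$ of this kind and $\Delta$ transversal to $X$. So it suffices to show that such a set contains no non-trivial continuum.

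On $A_X\cap\Delta$ there is a continuous field of stable lines. Every continuum in $A_X\cap\Delta$ lies locally in a stable curve, since otherwise its forward images would accumulate on an unstable arc in $\Lambda_U$. The symmetric statements hold for $A'_X$. Thus on a non-trivial continuum in the intersection the stable and unstable lines coincide. In particular, a point $z$ of it does not belong to $\Lambda_U\cup\Lambda_{U'}$.

It follows that, for $Y$ near $X$, forward $Y$-orbits of points of $A_Y\cap\Delta$ near $z$ never cross $\Delta$ near $z$ again. Indeed, a limit of such returns would give $z\in\Lambda_U$. The same holds for backward orbits of points of $A'_Y$.

Take coordinates $(s,u)$ in $\Delta$ in which the common line at $z$ is horizontal. Let $\Delta'\subset\Delta$ be a small rational disk with $z$ in its interior. Then $X$ lies in one of the closed sets (iii) defined by $\Delta'$ and some $n$, and hence in its interior.

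Let $h(s,u)=(s,u+\eta a\sin(s/a))$ on $\Delta'$, cut off in a slightly larger disk, where $0<a\ll\eta\ll1$. Put $Y=X^h$. By the absence of returns, $A_Y\cap A'_Y\cap\Delta'\subset h^{-1}(A_X)\cap A'_X$. A continuum in this set is an arc along which
$$e^s(h(s,u))-e^u(s,u)=\eta\cos(s/a),$$
where $e^s,e^u$ are the slopes of the stable and unstable lines of $X$. These slopes are uniformly continuous. So for small $a$ the arc has horizontal length less than $2\pi a$, and diameter less than $1/n$. This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{th:chain} and~\ref{th:main}}\label{s:proof}
\subsection{Proof of Theorem~\ref{th:chain}.}
Put $K=\overline O$. Given a neighbourhood of $X$, choose $\eps,Q,N$ by Theorems~\ref{th:real} and~\ref{th:sparse}.

{\bf Step 1. A path.}
Let $\Omega$ be the set of points of $O$ whose orbits contain an embedded arc with $64N$ gates, at time distances more than $2Q$ from each other and more than $Q$ from the ends. Let $O'$ be the union of $\Omega$ and the basins of all attractors and repellers in $O$, with $P\cup P'$ removed. This set is open.

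By Lemma~\ref{lm:flex} and Theorem~\ref{th:dom}, both limit sets of a non-periodic point of $O\setminus\Omega$ are hyperbolic. So $O\setminus O'$ lies in the union of $E$ and the closed orbits. By Lemma~\ref{lm:exc}, $O'$ is connected. Moreover, $W^s(P)$ and $W^s(P')$ have dimension at least $2$, so they contain non-periodic points of $O'$. Join two such points by a path in $O'$ which avoids the countably many closed orbits.

Choose a finite family $\mathcal A$ of attractors and repellers whose basins cover the part of the path outside $\Omega$. Include in it the sinks and sources defining $V^\pm$. Along the orbit of each point of the path outside these basins take a tower of height $64N$ in $O$, whose body misses $P$, $P'$ and the members of $\mathcal A$. By compactness, the floors of finitely many of these towers meet all those orbits. Let $t_*$ bound the durations of their fibres. The orbits in question are not closed. So, replacing the bases by finitely many smaller disks, we may assume that no orbit arc of duration $2t_*$ meets the same first floor twice.

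We obtain a chain $W_0=W^s(P),W_1,\dots,W_l=W^s(P')$ of invariant sets in which neighbours intersect. Its inner members are distinct, and each is either the basin of a member of $\mathcal A$ or the union of the orbits through a first floor.

{\bf Step 2. Making the towers disjoint.}
For each tower of the chain choose a smooth arc $\gamma_i$ in its first floor, and replace $W_i$ by the union of the orbits through $\gamma_i$. Choose the arcs so that these surfaces still meet their neighbours in the chain, transversally at some point. This persists under small changes of the arcs.

Call two points of different arcs \emph{partners} if they are joined by an orbit arc of duration at most $t_*$. Translate the arcs slightly, one after another, making each transversal to the holonomy images of the previous ones for times up to $2t_*$. Make it also avoid the finitely many orbits joining two previous arcs within that time. Then only finitely many points have a partner, and none has two.

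Cut the arcs at these points. Each closed piece determines a \emph{strip}, the union of the fibres through it. Two strips can meet only along fibres over their end points, and each strip has at most three such contacts at either end.

A contact can be removed by keeping only the first or the last half of the floors in each of the two strips. Indeed, on the common orbit we have two sequences of disjoint time intervals of radius $Q$ around the gates. Keep the first half of the sequence whose first half ends earlier, and the last half of the other one. Each strip is halved at most six times. So we obtain disjoint strips, in each of which we keep $N$ consecutive floors.

Thicken the strips to towers with disjoint bodies, taking for the bases small $r$-neighbourhoods of the pieces. Choose $r$ so that no closed orbit passes over the boundary of a base.

{\bf Step 3. The coarse graph.}
As terminals take the members of $\mathcal A$, and all closed orbits in $O$ which miss both these sets and the bodies. Let $\Lambda\supset P$ and $\Lambda'\supset P'$ be the corresponding terminals. If $\Lambda=\Lambda'$ there is nothing to prove.

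By Lemma~\ref{lm:dense}, over a dense subset of each base the forward orbit tends to a closed orbit. That closed orbit either lies in a terminal or meets a floor. Hence the forward orbit gives a directed walk in the coarse graph which ends at a terminal or repeats a cell. In particular, two overlapping cells have edges to a common vertex. The bases are connected, so all cells of one tower lie in one component of the graph.

Consecutive pieces of an arc $\gamma_i$ share an orbit, and so do neighbours in the chain. Following these orbits we see that $\Lambda$ and $\Lambda'$ lie in one component. Take a finite connected subgraph containing them. At each of its cells add a forward walk as above, stopped at a terminal or at the first repeated cell, and a similar backward walk. The result is finite, connected and full.

Now apply Lemma~\ref{lm:graph}, then Theorem~\ref{th:sparse}, and then Lemma~\ref{lm:graph} again. We obtain a reduced $Q$-sparse network containing $\Lambda$ and $\Lambda'$, all of whose terminals are basic sets. Theorem~\ref{th:real}(a) gives the required field. \qed

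\subsection{Proof of Theorem~\ref{th:main}.}
Suppose that $X\in\RR$ has a non-constant first integral $F$. Choose $a<b$ in $F(M)$ so that $F^{-1}[a,b]$ contains no singular points. Considering a path from the level $a$ to the level $b$, we find a component $O$ of $F^{-1}(a,b)$ on which $F$ is not constant. This component is admissible. Take rational balls $B,B'\subset O$ with $F(B)\cap F(B')=\varnothing$.

By Lemma~\ref{lm:dense} there are closed orbits $P,P'\subset O$ whose stable manifolds meet $B$ and $B'$ respectively. We may assume that they are not sources. Indeed, if a source meets $B$, apply the lemma to a smaller ball which lies in its basin and is disjoint from it.

Let $Y$ be given by Theorem~\ref{th:chain}, so close to $X$ that these stable manifolds still meet $B$ and $B'$. A connecting orbit which ends at an attractor or starts at a repeller persists under perturbations. Any other one joins two closed orbits of saddle type, so it lies in the intersection of two invariant surfaces. We make this intersection transversal by a small rotation of a transversal disk about a point of the orbit, using Lemma~\ref{lm:lift}.

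After that the whole chain persists for all fields near $Y$. A first integral of such a field is constant on each basic set, by transitivity, and on the closure of each orbit. So it takes a common value on $B$ and $B'$. Thus $X$ lies in the closure of $\mathcal F(B,B')$. Since $X\in\RR$, we get $X\in\mathcal F(B,B')$, which contradicts the choice of the balls. \qed

\end{document}
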